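\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\BHH}{\overline{\mathcal H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Double zeros and the Riemann--Hurwitz formula]{Double zeros of abelian differentials and the Riemann--Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula, due to Korotkin--Zograf and reproved by Chen, for the class of the divisor of abelian differentials with a double zero over the moduli space of stable curves. Away from codimension two, the zeros of the universal differential form a branched cover with smooth total space. Its branch divisor is found by counting distinct zeros, and its class by adjunction.
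\end{abstract}

\maketitle

\section{Introduction}

Let $\PP\BHH$ be the projectivized Hodge bundle over the moduli space $\BM_g$ of stable complex curves of genus $g\geq 2$. Its points are pairs $(C,\omega)$, where $\omega$ is a nonzero section of the dualizing sheaf $K_C$, taken up to scale. For a partition $\mu$ of $2g-2$, write $\PP\HH(\mu)$ for the stratum where $C$ is smooth and $\omega$ has zeros of orders $\mu$, and $\PP\BHH(\mu)$ for its closure. Exactly one stratum has codimension one, and its closure has class
$$ \PP\BHH(2,1^{2g-4}) = 24\lambda-(6g-6)\psi-2\delta_0-3\sum_{i=1}^{[g/2]}\delta_i. $$
This is \cite[Theorem 3.2]{chen}, written in the sign convention of \cite{kztau} (see Remark~\ref{rem:sign}). The purpose of this note is to give a simpler proof of it.

The formula was discovered by Korotkin and Zograf \cite{kztau}, who derived it from the asymptotics of the Bergman tau function. Chen's algebraic proof \cite{chen} combines a test pencil, a relation between $\lambda$ and $\psi$ on the principal stratum, and the self-intersections of the sections of zeros on a blown-up family. A third approach is due to Zvonkine. It is presented by Sauvaget \cite[\S 1.6]{sauvaget} and extended to $k$-differentials in \cite{ksz}. There one marks a point and requires the differential and its derivative to vanish at it. The Chern class calculation is immediate, but one must then list the components of the resulting locus, some of which lie in the boundary, and determine the multiplicity of each. Over $\MM_g$ there is also a topological proof by Hamenst\"adt \cite{hamenstadt}. She views the zeros as a branched cover and obtains its local structure from period coordinates and the flat surgery that breaks up a zero.

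The last two arguments are the closest to ours. We use the same cover as Hamenst\"adt, extended over nodal curves, and we arrive at the same product of Chern classes as Zvonkine and Sauvaget. What we remove is the analysis of multiplicities. The total space of the cover is smooth for an elementary reason, even at a separating node. Hence the multiplicity of each component of the branch divisor is just the number of sheets that disappear over it. It is therefore enough to count the distinct zeros of a differential on a fixed curve with at most one node. This treats the interior and the boundary at once. It needs no test families, no transverse parameter to a stratum, no description of how the zeros move when a node is smoothed, and no generators of the Picard group.

In Section~\ref{sec:zeros} we count the zeros (Lemma~\ref{lem:count}) and check smoothness (Proposition~\ref{prop:smooth}). In Section~\ref{sec:class} we apply the Riemann--Hurwitz formula to obtain the class (Theorem~\ref{thm:class}).

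\section{Zeros of the universal differential}
\label{sec:zeros}

We regard moduli spaces as Deligne--Mumford stacks over $\bbC$. Let $\psi=c_1(\OO(-1))$, where the fiber of $\OO(-1)$ at $(C,\omega)$ is the line $\bbC\omega$. The Hodge class $\lambda$, the boundary classes $\delta_i$ and the class $\kappa_1$ are pulled back from $\BM_g$. Here $\kappa_1=\pi_*(c_1(\Omega_\pi)^2)$, where $\Omega_\pi$ is the relative dualizing sheaf of the universal curve $\pi$.

We use three standard facts about moduli, all of which are also used in \cite{chen}.
\begin{itemize}
\item Both $\BM_g$ and the total space of its universal curve are smooth, and curves with $j$ nodes form a locus of codimension $j$ \cite{dm}.
\item A stratum $\PP\HH(m_1,\ldots,m_n)$ has pure codimension $2g-2-n$ \cite{veech}.
\item Mumford's relation holds: $\kappa_1=12\lambda-\sum_{i=0}^{[g/2]}\delta_i$ \cite[Chapter 3.E]{hm}.
\end{itemize}
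By a zero of $\omega$ on $C$ we mean a point where it vanishes as a section of the line bundle $K_C$.

\begin{lemma}
\label{lem:count}
There is an open set $U\subset\PP\BHH$, with complement of codimension at least two, such that every $(C,\omega)\in U$ is of one of the following types.
\begin{enumerate}
\item[(a)] It lies in $\PP\HH(1^{2g-2})$. There are $2g-2$ distinct zeros.
\item[(b)] It lies in $\PP\HH(2,1^{2g-4})$. There are $2g-3$ distinct zeros.
\item[(c)] $C$ is irreducible with one node, which is not a zero. There are $2g-2$ distinct zeros.
\item[(d)] $C$ is a union of smooth curves $C_1$ and $C_2$ meeting at one node $q$, and each $\omega|_{C_j}$ is a holomorphic one-form that is nonzero at $q$ and has only simple zeros. There are $2g-3$ distinct zeros on $C$, one of which is $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The other strata, and the curves with two or more nodes, have codimension at least two. So it suffices to show that on each curve $C$ with one node, a general $\omega$ is of type (c) or (d). We can then take $U$ to be the complement of the closure of the constructible set of pairs not on the list.

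Suppose $C$ is irreducible, with normalization $(\widetilde C,q_1,q_2)$. By the residue theorem,
$$H^0(C,K_C)=H^0(\widetilde C,K_{\widetilde C}(q_1+q_2)).$$
This linear system is base-point-free, because its degree $2g-2$ is twice the genus of $\widetilde C$. By Bertini's theorem, a general member consists of $2g-2$ distinct points different from $q_1$ and $q_2$.

Suppose $C=C_1\cup C_2$, with components of genera $i\geq 1$ and $g-i\geq 1$. Now the residue theorem gives
$$H^0(C,K_C)=H^0(C_1,K_{C_1})\oplus H^0(C_2,K_{C_2}).$$
Both systems $|K_{C_j}|$ are base-point-free. Hence a general $\omega$ restricts to one-forms that are nonzero at $q$ and have $2i-2$ and $2(g-i)-2$ simple zeros. Let $x$ be a coordinate on $C_1$ centered at $q$. Near $q$ the bundle $K_C|_{C_1}$ is generated by $dx/x$, and
\begin{equation}
\label{eq:node}
\omega|_{C_1}=u(x)\,dx=x\,u(x)\cdot\frac{dx}{x},\qquad u(0)\neq 0.
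\end{equation}
So $q$ is one more zero on $C$, for a total of $2g-3$.
\end{proof}

Since $\PP\BHH$ is smooth, restriction to $U$ is an isomorphism on rational Picard groups. From now on let $\pi:\CC\to U$ be the universal curve over $U$. The space $\CC$ is smooth, being open in a projective bundle over the universal curve of $\BM_g$. Evaluating $\omega$ at a point $p\in C$ defines a map $\pi^*\OO(-1)\to\Omega_\pi$. Let $Z\subset\CC$ be its zero scheme and put $K=c_1(\Omega_\pi)$. Then $Z$ is a divisor of class
\begin{equation}
\label{eq:Z}
Z=K-\pi^*\psi.
\end{equation}

\begin{proposition}
\label{prop:smooth}
The divisor $Z$ is smooth, and $f=\pi|_Z:Z\to U$ is finite of degree $2g-2$.
\end{proposition}

\begin{proof}
The map $f$ is representable and proper. By Lemma~\ref{lem:count} its fibers are finite, so it is finite, of degree $\deg K_C=2g-2$.

As $\CC$ is smooth, it remains to find through each point $(C,\omega,p)$ of $Z$ an arc in $\CC$ along which the local equation of $Z$ vanishes to order exactly one. Suppose $p$ is a smooth point of $C$. Then some $\omega'\in H^0(C,K_C)$ is nonzero at $p$. This is classical for smooth $C$, and was seen above for $C$ with one node. Along the arc $t\mapsto(C,\omega+t\omega',p)$ the equation is $t\,\omega'(p)$. If instead $p$ is a node, we are in case (d). Keep $(C,\omega)$ fixed and move $p$ along $C_1$. By \eqref{eq:node} the equation is $x\,u(x)$, with $u(0)\neq 0$.
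\end{proof}

\begin{remark}
The first of these two arcs is the usual reason why the incidence variety of a base-point-free linear system is smooth, as in the proof of Bertini's theorem. The count in case (d) reflects the collision of two zeros at a separating node, which is observed in both \cite{kztau} and \cite{chen}.
\end{remark}

\section{Class of the branch divisor}
\label{sec:class}

Let us recall the Riemann--Hurwitz formula in the form we need. Suppose $f:Z\to U$ is a finite map of degree $d$ between smooth complex varieties of the same pure dimension. For a prime divisor $B\subset U$, let $n_B$ be the number of distinct points in the fiber over a general point of $B$. Then
\begin{equation}
\label{eq:RH}
f_*(K_Z-f^*K_U)=\sum_B\,(d-n_B)\,B.
\end{equation}
Indeed, $K_Z-f^*K_U$ is the class of the divisor $R=\sum_V(e_V-1)V$ of the Jacobian determinant, where $e_V$ is the ramification index along the prime divisor $V\subset Z$. Summing over the $V$ that lie above $B$, we have $\sum e_V\deg(V/B)=d$ and $\sum\deg(V/B)=n_B$. So $B$ has coefficient $d-n_B$ in $f_*R$. This coefficient can be computed on an \'etale chart of $U$, so \eqref{eq:RH} also holds for a representable finite map of smooth Deligne--Mumford stacks. For the map in Proposition~\ref{prop:smooth}, the number $n_B$ is the number of distinct zeros of $\omega$ on $C$, for $(C,\omega)$ general in $B$.

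\begin{theorem}
\label{thm:class}
For every $g\geq 2$, the following equality holds in $\Pic_{\bbQ}(\PP\BHH)$:
$$ \PP\BHH(2,1^{2g-4}) = 24\lambda-(6g-6)\psi-2\delta_0-3\sum_{i=1}^{[g/2]}\delta_i. $$
\end{theorem}

\begin{proof}
It suffices to prove the equality on $U$. By Proposition~\ref{prop:smooth} we may apply \eqref{eq:RH} with $d=2g-2$. By Lemma~\ref{lem:count}, the fiber of $f$ has $d$ points in cases (a) and (c), and $d-1$ points in cases (b) and (d). So the right side of \eqref{eq:RH} is
$$ \PP\BHH(2,1^{2g-4})+\sum_{i=1}^{[g/2]}\delta_i. $$
Since $K_{\CC}=K+\pi^*K_U$, adjunction gives $K_Z-f^*K_U=(K+Z)|_Z$. By \eqref{eq:Z} and the projection formula, the left side of \eqref{eq:RH} is
$$ \pi_*\big((2K-\pi^*\psi)(K-\pi^*\psi)\big)=2\kappa_1-3(2g-2)\psi. $$
Equating the two sides and substituting $\kappa_1=12\lambda-\sum_{i=0}^{[g/2]}\delta_i$ proves the theorem.
\end{proof}

\begin{remark}
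\label{rem:sign}
The signs above are those of \cite{kztau}. In the November 2012 version of \cite{chen}, Theorem 3.2 is displayed with every sign reversed, and Remark 3.3 there declares its classes to be the negatives of those in \cite{kztau}. Under that dictionary the two statements coincide. If $\lambda$ and $\delta_i$ have their usual meanings, the signs must be taken as above. Restricting to smooth curves gives \cite[Proposition 3.1]{chen}. In the proof of that proposition, Chen finds the coefficient of $\psi$ by applying Riemann--Hurwitz to a pencil of canonical divisors on a fixed curve. That cover is the restriction of $f$ to a line in a fiber of $\PP\BHH$.
\end{remark}

\begin{example}
We can check the signs on the family used in \cite[Example 3.4]{chen}. This is a general pencil of plane quartics, with canonical divisors cut out by a fixed general line $L$. On it $\lambda$, $\delta_0$ and $\delta_1$ have degrees $3$, $27$ and $0$. The total space has bidegree $(4,1)$ in $\PP^2\times\PP^1$, so $K$ and $Z$ are the restrictions of the classes $(1,1)$ and $(1,0)$. By \eqref{eq:Z}, our class $\psi$ has degree $1$. Theorem~\ref{thm:class} gives $72-12-54=6$. This is the number of branch points of the degree four map $L\to\PP^1$ defined by the pencil, as it should be.
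\end{example}

\end{document}
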